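\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sb}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak q}
\newcommand{\pe}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\rad}{\mathfrak r}
\newcommand{\Oc}{\mathcal O}
\newcommand{\U}{{\rm U}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\oE}{\bar E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
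\numberwithin{equation}{section}

\title{\Large\bf Centers and blocks of the strange Lie superalgebras\\
in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the centers of the universal enveloping algebras of the queer
and periplectic Lie superalgebras $\q_N$ and $\pe_N$ in every odd
characteristic $p$. We show that the quantum immanants for $\q_N$ can be
reduced modulo $p$ and generate the center over the $p$-center. We prove a
modular Harish-Chandra isomorphism and find that the center is free over the
$p$-center, with a basis labelled by restricted $p$-strict partitions.
For $\pe_N$ the center equals the $p$-center. As an application, we classify
the blocks of all reduced enveloping superalgebras in both series.
\end{abstract}

\section{Introduction}

Over an algebraically closed field $\kk$ of characteristic $p>0$, the center
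$\Z$ of the enveloping algebra of $\gl_N$ has two natural subalgebras.
One is the {\em $p$-center} $\Z_p$, generated by the elements $a^p-a^{[p]}$
with $a\in\gl_N$. The other is the algebra $\Z^G$ of invariants of the group
$G={\rm GL}_N(\kk)$. By the theorem going back to Veldkamp~\cite{v},
multiplication gives an isomorphism
\begin{equation}\label{veld}
\Z_p\otimes_{\Z_p^G}\Z^G\cong \Z,
\end{equation}
and $\Z$ is a free $\Z_p$-module of rank $p^N$; see also \cite{kw} and
\cite{pt}. This description determines the blocks of the reduced enveloping
algebras~\cite{bg}.

The corresponding theory for Lie superalgebras was developed by Wang and Zhao
\cite{wz1}, who treated the {\em queer Lie superalgebra} $\q_N$ in \cite{wz2}.
Brundan and Kleshchev~\cite{bk} had earlier used central characters to prove a
linkage principle for the associated supergroup. For basic classical Lie
superalgebras, the field of fractions of the center was found in \cite{szr}.
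The two {\em strange} series, $\q_N$ and the {\em periplectic Lie
superalgebras} $\pe_N$, have no nondegenerate even invariant form and lie
outside that class. The maximal dimensions of their simple modules were
studied in \cite{rsyz}, but to our knowledge their centers and the blocks of
their reduced enveloping superalgebras have not been determined. We solve both
problems for all $N$ and all odd $p$.

Over $\CC$, Sergeev~\cite{s1} identified the center of $\U(\q_N)$ with the
algebra of symmetric polynomials $f(y_1,\dots,y_N)$ for which
$f(z,-z,y_3,\dots,y_N)$ is independent of $z$. Closely related bases of this
center were constructed by Nazarov~\cite{n}, by Alldridge, Sahi and
Salmasian~\cite{ass}, and by Kashuba and Molev~\cite{km}. We work with the
{\em quantum immanants} $\Sb_\la$ of \cite{km}. They are defined through
idempotents built from Jucys--Murphy elements, whose coefficients involve
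denominators and square roots. We show that the $\Sb_\la$ are nevertheless
defined over $\ZZ[1/2]$ (Proposition~\ref{prop:int}), so that they can be
reduced modulo any odd prime.

In characteristic $p$ the cancellation condition is replaced by a periodicity
condition. Namely, the Harish-Chandra homomorphism identifies $\Z^G$ with the
algebra of symmetric polynomials satisfying
\begin{equation}\label{per}
f(z+1,-z-1,y_3,\dots,y_N)=f(z,-z,y_3,\dots,y_N);
\end{equation}
see Theorem~\ref{thm:hc}. Our principal result, Theorem~\ref{thm:q}, states
that \eqref{veld} holds for $\q_N$ and that
\begin{equation}\label{free}
\Z=\bigoplus_{\la}\Z_p\,z_\la,\qquad \deg z_\la=|\la|,
\end{equation}
where $\la$ runs over the restricted $p$-strict partitions with at most $N$
parts. These are the partitions which appear in the Steinberg tensor product
theorem for the queer supergroup; cf.~\cite{bk}. As an algebra, $\Z$ is
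generated by $\Z_p$ and the one-row quantum immanants $\Sb_{(r)}$ with odd
$r<Np$.

The periplectic case has a different answer. In characteristic zero the center
of $\U(\pe_N)$ consists of scalars; see \cite{sch} and \cite{g}. We prove that
$\Z=\Z_p$ in characteristic $p$ (Theorem~\ref{thm:p}). It follows that every
reduced enveloping superalgebra of $\pe_N$ has a single block. The blocks for
$\q_N$ are classified in Theorem~\ref{thm:blocks}. In particular, the
restricted enveloping superalgebra of $\q_N$ has
\begin{equation}\label{del}
\sum_{k\geqslant0}2^k\binom Nk\binom{(p-1)/2}{k}
\end{equation}
blocks.

As in the classical case, the proofs pass to the associated graded algebra.
We obtain an upper bound for the invariants in the symmetric algebra by using
odd root vectors, following the method of Sergeev~\cite{s2} in characteristic
zero. A count of leading monomials then shows that the bound is attained by the
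symbols of the quantum immanants and the $p$-center. The blocks are recovered
from the center by the argument of M\"uller~\cite{mu} and Brown and
Gordon~\cite{bg}.

\section{Supersymmetric polynomials and $p$-strict partitions}
\label{sec:sym}

From now on $\kk$ is algebraically closed of characteristic $p>2$. For a
commutative $\kk$-algebra $A$ we write $A^p$ for its subalgebra of $p$-th
powers. Let $\La_N=\kk[e_1,\dots,e_N]$ be the algebra of symmetric polynomials
in $y=(y_1,\dots,y_N)$, where the $e_r$ are the elementary symmetric
polynomials. Set
\[
E(t)=\prod_{i=1}^N(1+y_it),\qquad
Q(t)=\sum_{r\geqslant0}q_rt^r=\frac{E(t)}{E(-t)}.
\]
Denote by $\Ga_N$ the subalgebra of $\La_N$ defined by \eqref{per}, and by
$\Ga_N^\circ$ the graded subalgebra defined by
\begin{equation}\label{der}
\frac{\partial}{\partial z}\,f(z,-z,y_3,\dots,y_N)=0.
\end{equation}
Both conditions are vacuous for $N=1$. An analogue of $\Ga^\circ_N$ for the
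general linear supergroup was studied in \cite{gmz}. Note that the $q_r$ belong
to both subalgebras and that $\La_N^p\subset\Ga_N^\circ$.

We regard partitions with at most $N$ parts as $N$-tuples and put
$\la_{N+1}=0$. As in \cite{bk}, a partition $\la$ is {\em $p$-strict} if the
equality $\la_i=\la_{i+1}$ implies that $p$ divides $\la_i$. It is
{\em restricted} if, in addition, for all $i=1,\dots,N$,
\[
\la_i-\la_{i+1}<p\quad\text{when }p\mid\la_i,\qquad
\la_i-\la_{i+1}\leqslant p\quad\text{when }p\nmid\la_i .
\]
By choosing the parts from the last to the first, we see that each sequence of
$N$ residues modulo $p$ is realized by exactly one restricted $p$-strict
partition. So there are $p^N$ of them. Furthermore, the $p$-strict partitions
are exactly the sums
\begin{equation}\label{stein}
\la+p\,\nu,\qquad \la\ \text{restricted $p$-strict},\quad
\nu\ \text{any partition},
\end{equation}
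and this presentation is unique.

The {\em leading exponent} of a nonzero polynomial is the exponent of its
lexicographically largest monomial. For a symmetric polynomial it is a
partition.

\begin{prop}\label{prop:sym}
The leading exponents of nonzero elements of $\Ga_N^\circ$ are exactly the
$p$-strict partitions with at most $N$ parts. The algebra $\Ga_N^\circ$ is
generated by $\La_N^p$ and the $q_r$ with odd $r<Np$.
\end{prop}

\begin{proof}
Let $f\in\Ga_N^\circ$ have leading exponent $\la$, and suppose that
$\la_i=\la_{i+1}=a$. Take the coefficient of $\prod_{j\ne i,i+1}y_j^{\la_j}$
in $f$, and then its component of degree $2a$ in $y_i,y_{i+1}$. This component
is symmetric and contains no monomial with exponent of $y_i$ greater than $a$.
Hence it equals $c\,(y_iy_{i+1})^a$ with $c\ne0$. Condition \eqref{der},
applied to the variables $y_i,y_{i+1}$, gives $2ac=0$. Thus $\la$ is
$p$-strict.

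For the converse, consider the algebra $\La=\kk[e_1,e_2,\dots]$ of symmetric
functions. The relation $Q(t)E(-t)=E(t)$ shows that, for odd $r$, the
difference $q_r-2e_r$ is a polynomial in $e_1,\dots,e_{r-1}$. Therefore
$q_1,e_2,q_3,e_4,\dots$ are algebraically independent. The subalgebra
\[
\Ga'=\kk[q_1,e_2^p,q_3,e_4^p,\dots]
\]
thus has the Hilbert series
\[
\prod_{r\ \rm odd}\frac1{1-t^r}\prod_{r\geqslant1}\frac1{1-t^{2pr}}
=\prod_{r\geqslant1}\frac{1+t^r}{1-t^{2pr}}
=\prod_{p\nmid r}(1+t^r)\prod_{p\mid r}\frac1{1-t^r}.
\]
The last product is the generating function of the $p$-strict partitions.

Fix a degree $d$ and take $M\geqslant\max(d,N)$. The degree $d$ component of
$\Ga'$ embeds into $\Ga_M^\circ$. The number of leading exponents of its nonzero
elements equals its dimension, and all of them are $p$-strict. Hence every
$p$-strict partition of $d$ occurs. If such a partition has at most $N$ parts,
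it remains the leading exponent after we set $y_{N+1}=\dots=y_M=0$. This proves
the first claim. Subtracting leading terms, we also find that $\Ga'$ maps onto
$\Ga_N^\circ$.

It remains to bound $r$. In $N$ variables,
\[
E(-t)^p\,Q(t)=E(t)E(-t)^{p-1}
\]
is a polynomial in $t$ of degree $Np$ with the top coefficient $e_N^p$. The
coefficients of $E(-t)^p$ lie in $\La_N^p$. So each $q_r$ with $r\geqslant Np$
is a $\La_N^p$-linear combination of $q_0,\dots,q_{r-1}$. Finally, the identity
$Q(t)Q(-t)=1$ expresses each $q_r$ with even $r>0$ as a polynomial in the
preceding ones.
\end{proof}

\begin{cor}\label{cor:free}
For each restricted $p$-strict partition $\la$ with at most $N$ parts, choose a
homogeneous element $f_\la\in\Ga_N^\circ$ with leading exponent $\la$. Then the
$f_\la$ form a basis of $\Ga_N^\circ$ over $\La_N^p$.
\end{cor}

\begin{proof}
The product $f_\la\prod_i e_i^{\,p(\nu_i-\nu_{i+1})}$ has leading exponent
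$\la+p\nu$. By \eqref{stein} and Proposition~\ref{prop:sym}, these products form
a $\kk$-basis of $\Ga_N^\circ$.
\end{proof}

\begin{cor}\label{cor:gen}
The top degree component of any element of $\Ga_N$ belongs to $\Ga_N^\circ$.
Any family of elements of $\Ga_N$ whose top degree components generate
$\Ga_N^\circ$ generates $\Ga_N$. In particular, $\Ga_N$ is generated by the
$q_r$ and the symmetric polynomials in $y_1^p-y_1,\dots,y_N^p-y_N$.
\end{cor}

\begin{proof}
If $f\in\Ga_N$ has degree $d$, then the component of degree $d-1$ in
\eqref{per} is condition \eqref{der} for the top degree component of $f$. The
second claim follows by induction on the degree. The last one holds by
Proposition~\ref{prop:sym}, because $z^p-z$ is invariant under $z\mapsto z+1$.
\end{proof}

\section{Invariants in the symmetric algebra}
\label{sec:inv}

Let $\g=\g_0\oplus\g_1$ be one of the Lie superalgebras $\q_N$ and $\pe_N$. They
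consist of the respective block matrices
\[
\begin{bmatrix}A&B\\B&A\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}A&B\\C&-A^t\end{bmatrix},
\]
where in the second case $B$ is symmetric and $C$ is skew-symmetric. In both
cases $\g_0=\gl_N$, with the standard basis $E_{ij}$, and the group
$G={\rm GL}_N(\kk)$ acts on $\g$ by conjugation. The odd part of $\q_N$ has a
basis $\oE_{ij}$ with
\[
[E_{ij},\oE_{kl}]=\delta_{jk}\oE_{il}-\delta_{il}\oE_{kj},\qquad
[\oE_{ij},\oE_{kl}]=\delta_{jk}E_{il}+\delta_{il}E_{kj}.
\]

Using the trace form, identify $\Oc=\Sr(\g_0)$ with the algebra of polynomial
functions of an $N\times N$ matrix $x$. Restriction to diagonal matrices
identifies $\Oc^G$ with $\La_N$. For $f\in\Oc$ put
\[
df(x)=\sum_{i,j}\frac{\partial f}{\partial E_{ij}}(x)\,E_{ij}\in\g_0 .
\]
The derivative of $f$ at $x$ in the direction $x'$ is $\tr\big(x'df(x)\big)$.
So $f$ is $\g_0$-invariant if and only if $df(x)$ commutes with $x$ for all $x$.
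The following facts about $\gl_N$ are standard.

\begin{lemma}\label{lem:gl}
The algebra $\Oc$ has a homogeneous basis $\{h_\beta\}$ over $\La_N$. The
restrictions of the $h_\beta$ to the conjugacy class of any matrix with distinct
eigenvalues are linearly independent. Moreover,
\[
\Oc^{\g_0}=\bigoplus_\beta h_\beta^{\,p}\,\La_N.
\]
\end{lemma}

\begin{proof}
The nilpotent cone has codimension $N$, so $e_1,\dots,e_N$ is a regular sequence
and $\Oc$ is graded free over $\La_N$. For a cyclic matrix $x$, the differentials
\[
de_k(x)=\sum_{j=0}^{k-1}(-1)^j e_{k-1-j}(x)\,x^j,\qquad k=1,\dots,N,
\]
form a basis of its centralizer. Hence the fibre of $(e_1,\dots,e_N)$ through a
matrix with distinct eigenvalues is reduced. This fibre is one conjugacy class,
and the $h_\beta$ give a basis of its coordinate ring.

For the last claim we use the theorem that $\Oc^{\g_0}$ is free over $\Oc^p$,
with the basis formed by the monomials $e_1^{a_1}\cdots e_N^{a_N}$ with
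$0\leqslant a_i<p$; see \cite{fp} and \cite{pt}. The same monomials form a basis
of $\La_N$ over $\La_N^p$, while the $h_\beta^{\,p}$ form a basis of $\Oc^p$ over
$\La_N^p$.
\end{proof}

We view an element $\Phi$ of the symmetric superalgebra
$\Sr(\g)=\Oc\otimes\bigwedge\g_1$ as a polynomial function of $x$ with values in
$\bigwedge\g_1$. Let $\Phi_r$ be its component with values in
$\bigwedge^r\g_1$. The map $\Phi\mapsto\Phi_0$ is a $G$-equivariant homomorphism
of graded algebras $\Sr(\g)\to\Oc$.

For a matrix $x$, define a symmetric form on $\g_1$ by
$b_x(u,v)=\tr\big(x[u,v]\big)$, and let $\rad_x$ be its radical. For
$x=\operatorname{diag}(y_1,\dots,y_N)$ and $\g=\q_N$ we have
\begin{equation}\label{bq}
b_x(\oE_{ij},\oE_{kl})=\delta_{jk}\delta_{il}\,(y_i+y_j).
\end{equation}
For $\g=\pe_N$, the spaces of blocks $B$ and of blocks $C$ are isotropic, and
\[
b_x(B,C)=\tr(xBC)=\sum_{i<j}(y_i-y_j)B_{ij}C_{ji}.
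\]
Thus, if the $y_i$ are distinct, then $\rad_x$ consists of the diagonal blocks
$B$. It has a basis of vectors of weights $2\varepsilon_1,\dots,2\varepsilon_N$
for the diagonal matrices in $\g_0$.

\begin{lemma}\label{lem:res}
The map $\Phi\mapsto\Phi_0$ is injective on $\Sr(\g)^\g$. For any
$\Phi\in\Sr(\g)^\g$ and any $x$, the element $d\Phi_0(x)$ commutes with $x$ and
with $\rad_x$.
\end{lemma}

\begin{proof}
For $a\in\g_0$ and $u\in\g_1$, the adjoint action is given by
\begin{align}
(\ad a\cdot\Phi)(x)&=a\cdot\Phi(x)+\partial_{[x,a]}\Phi(x),\label{ade}\\
(\ad u\cdot\Phi)(x)&=\iota_{u}\,\Phi(x)+\sum_{i,j}[u,E_{ij}]\wedge
\frac{\partial\Phi}{\partial E_{ij}}(x),\label{ado}
\end{align}
where $\iota_u$ is the contraction with $b_x(u,\cdot)$. Indeed, in each formula
both sides are derivations which agree on $\g$.

Let $\Phi$ be invariant. Then $\Phi_0\in\Oc^{\g_0}$ by \eqref{ade}, so
$d\Phi_0(x)$ commutes with $x$. The component of \eqref{ado} in $\g_1$ gives
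\[
\iota_u\Phi_2(x)+[u,d\Phi_0(x)]=0,
\]
and the first term vanishes for $u\in\rad_x$. This proves the second claim.

Now suppose that $\Phi\ne0$ and $\Phi_0=0$. Let $r\geqslant1$ be minimal with
$\Phi_r\ne0$. By \eqref{ado}, $\iota_u\Phi_r(x)=0$ for all $u$, which means that
$\Phi_r(x)\in\bigwedge^r\rad_x$. For $\q_N$, formula \eqref{bq} shows that
$\rad_x=0$ on a nonempty open set. So $\Phi_r=0$, a contradiction.

For $\pe_N$, let $x$ be diagonal with distinct entries. By \eqref{ade}, the vector
$\Phi_r(x)$ is annihilated by all diagonal $a\in\g_0$. The weights of
$\bigwedge^r\rad_x$ have the form
$2(\varepsilon_{i_1}+\dots+\varepsilon_{i_r})$ with distinct indices, and they
are nonzero modulo $p$. Hence $\Phi_r(x)=0$. The same argument applies to
$g\cdot\Phi$ for all $g\in G$. So $\Phi_r$ vanishes on the dense set of matrices
with distinct eigenvalues, again a contradiction.
\end{proof}

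In particular, all elements of $\Sr(\g)^\g$ are even. Set
\[
J=\Oc^p\cdot\Ga_N^\circ=\bigoplus_\beta h_\beta^{\,p}\,\Ga_N^\circ.
\]
By Corollary~\ref{cor:free} and Lemma~\ref{lem:gl}, the algebra $J$ is a free
$\Oc^p$-module with the basis $\{f_\la\}$.

\begin{prop}\label{prop:bound}
Let $\Phi\in\Sr(\g)^\g$. If $\g=\pe_N$, then $\Phi_0\in\Oc^p$. If $\g=\q_N$, then
$\Phi_0\in J$, and if $\Phi$ is also $G$-invariant, then
$\Phi_0\in\Ga_N^\circ$.
\end{prop}

\begin{proof}
Let $\g=\pe_N$ and let $x$ be diagonal with distinct entries. By
Lemma~\ref{lem:res}, the matrix $d\Phi_0(x)$ is diagonal and is annihilated by
all the weights $2\varepsilon_i$. So it is zero. Replacing $\Phi$ with
$g\cdot\Phi$, we get $d\Phi_0=0$ on a dense set. Thus all partial derivatives of
$\Phi_0$ vanish, and $\Phi_0\in\Oc^p$.

Let $\g=\q_N$. By Lemma~\ref{lem:gl} we can write
$\Phi_0=\sum_\beta h_\beta^{\,p}\,\varphi_\beta$ with $\varphi_\beta\in\La_N$.
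We show that all $\varphi_\beta$ lie in $\Ga_N^\circ$, and we may assume that
$N\geqslant2$. Take
\[
x=\operatorname{diag}(z,-z,y_3,\dots,y_N)
\]
with distinct entries. Such matrices are dense in the hyperplane $y_1+y_2=0$,
because $p\ne2$. For $g\in G$, the differential of $g^{-1}\cdot\Phi_0$ at $x$
equals
\[
\sum_\beta h_\beta(gxg^{-1})^p\,d\varphi_\beta(x),
\]
where $d\varphi_\beta(x)$ is the diagonal matrix with the entries
$\partial\varphi_\beta/\partial y_i$. By \eqref{bq} we have
$\oE_{12}\in\rad_x$. Lemma~\ref{lem:res}, applied to $g^{-1}\cdot\Phi$, now gives
\[
\sum_\beta h_\beta(gxg^{-1})^p
\Big(\frac{\partial\varphi_\beta}{\partial y_1}
-\frac{\partial\varphi_\beta}{\partial y_2}\Big)(x)=0
\qquad\text{for all }g\in G.
\]
Take $p$-th roots and use the linear independence in Lemma~\ref{lem:gl}. We find
that each bracket vanishes at $x$, which is condition \eqref{der} for
$\varphi_\beta$. Thus $\Phi_0\in J$.

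If $\Phi$ is $G$-invariant, then $\Phi_0\in\La_N$. In that case the relation
$[d\Phi_0(x),\oE_{12}]=0$ is condition \eqref{der} for $\Phi_0$ itself.
\end{proof}

\section{Reduction of quantum immanants}
\label{sec:red}

Let $\U=\U(\g)$ and let $\Z$ be its center, in the sense of superalgebras. We use
the Poincar\'e--Birkhoff--Witt filtration, so that $\gr\U=\Sr(\g)$ and
$\gr\Z\subset\Sr(\g)^\g$. By Lemma~\ref{lem:res}, the center is purely even. For a
nonzero $z\in\Z$ with the symbol $\Phi$, put $\sigma(z)=\Phi_0$. By the same
lemma, $\sigma(z)$ is a nonzero homogeneous element of $\Oc$ of degree $\deg z$.

The elements $\xi(a)=a^p-a^{[p]}$ with $a\in\g_0$ are central. The map $\xi$
extends to a $G$-equivariant $p$-semilinear ring isomorphism from $\Oc$ onto the
$p$-center $\Z_p$, and $\U$ is a free $\Z_p$-module of finite rank; see
\cite{wz1}. For homogeneous $f$, the symbol of $\xi(f)$ is $f^p$.

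For the rest of this section let $\g=\q_N$. Write $\g=\n^-\oplus\h\oplus\n^+$,
where the three summands are spanned by the $E_{ij}$ and $\oE_{ij}$ with $i>j$,
$i=j$ and $i<j$, respectively. Order the monomials in $\U$ accordingly and set
$y_i=E_{ii}$. On the subalgebra of invariants of the diagonal torus of $G$, the
projection to $\U(\h)$ is a homomorphism whose kernel lies in $\U\n^+$. The image
of $z\in\Z^G$ commutes with each $\oE_{ii}$. Since $\ad\oE_{ii}$ acts on $\U(\h)$
as $2y_i\,\partial/\partial\oE_{ii}$, this image lies in $\kk[y]$. We thus get
the {\em Harish-Chandra homomorphism}
\[
\chi:\Z^G\to\kk[y_1,\dots,y_N].
\]
Since $\xi(E_{ij})=E_{ij}^p-\delta_{ij}E_{ij}$, we have
\begin{equation}\label{hcp}
\chi\big(\xi(e_k)\big)=e_k(y_1^p-y_1,\dots,y_N^p-y_N),\qquad k=1,\dots,N.
\end{equation}
The elements $\xi(e_k)$ generate $\Z_p^G$.

\begin{lemma}\label{lem:top}
For any nonzero $z\in\Z^G$, the top degree component of $\chi(z)$ equals
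$\sigma(z)$ and belongs to $\Ga_N^\circ$. In particular, $\chi$ is injective and
preserves degrees.
\end{lemma}

\begin{proof}
Let $d=\deg z$. The degree of $\chi(z)$ is at most $d$, and its component of
degree $d$ is the restriction of $\sigma(z)$ to diagonal matrices. By
Proposition~\ref{prop:bound}, $\sigma(z)$ is a nonzero element of
$\Ga_N^\circ\subset\Oc^G$, so this restriction is nonzero.
\end{proof}

We will need two results over $\CC$. The first is Sergeev's theorem \cite{s1}
that $\chi$ is an isomorphism from the center of $\U(\q_N)$ onto the algebra of
symmetric polynomials $f$ such that $f(z,-z,y_3,\dots,y_N)$ does not depend on
$z$. The second is \cite[Theorem~5.2]{km}: for each strict partition $\la$ with
$\ell(\la)\leqslant N$ parts, the quantum immanant $\Sb_\la$ is a central element
with
\[
\chi(\Sb_\la)=Q_\la^+(y).
\]
Here $Q^+_\la$ is a factorial Schur $Q$-polynomial of Ivanov~\cite{i}, and these
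polynomials form a basis of the image of $\chi$. The polynomial $Q_\la^+$ has
integer coefficients, and its top degree component is the Schur $Q$-polynomial
$Q_\la$. The leading term of $Q_\la$ is $2^{\ell(\la)}y^\la$, and $Q_{(r)}=q_r$;
see \cite[Sec.~III.8]{m}.

For a subring $R\subset\CC$ containing $1/2$, let $\U_R$ be the $R$-span of the
ordered monomials in the $E_{ij}$ and $\oE_{ij}$, with the odd generators
occurring at most once. This is a subring of the complex enveloping algebra, and
$\U=\kk\otimes\U_{\ZZ[1/2]}$.

\begin{prop}\label{prop:int}
The quantum immanants belong to $\U_{\ZZ[1/2]}$ and form a basis of its center
over $\ZZ[1/2]$. Their images in $\U$ belong to $\Z^G$.
\end{prop}

\begin{proof}
Apply a field automorphism of $\CC$ to the coefficients of $\Sb_\la$. The result
is central and has the same Harish-Chandra image, so it equals $\Sb_\la$. Hence
the coefficients are rational.

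Let $R$ be the localization of $\ZZ$ at an odd prime $p$. A central element
$z\in\U_R$ is fixed by the connected group ${\rm GL}_N(\CC)$. The relation
$g\cdot z=z$ amounts to polynomial identities in the entries of $g$ and
$(\det g)^{-1}$ with coefficients in $R$. It therefore remains valid modulo $p$,
and the image of $z$ in $\U$ lies in $\Z^G$.

Now let $k\geqslant0$ be minimal with $p^k\Sb_\la\in\U_R$, and suppose that
$k>0$. The image of $p^k\Sb_\la$ in $\U$ is then a nonzero element of $\Z^G$. Its
Harish-Chandra image is the reduction of $p^kQ_\la^+$, which is zero. This
contradicts Lemma~\ref{lem:top}. Thus $k=0$ for all odd primes, and
$\Sb_\la\in\U_{\ZZ[1/2]}$.

Finally, if $z\in\U_{\ZZ[1/2]}$ is central, then $\chi(z)$ has coefficients in
$\ZZ[1/2]$. The leading coefficients of the $Q_\la$ are powers of $2$, so the
coefficients of the expansion of $\chi(z)$ in the $Q_\la^+$ lie in $\ZZ[1/2]$ as
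well.
\end{proof}

We will write $\Sb_\la$ also for its image in $\Z^G$. Then
$\chi(\Sb_\la)\in\Ga_N$, and $\sigma(\Sb_\la)=Q_\la$ by Lemma~\ref{lem:top}.

\section{Centers and blocks}
\label{sec:cb}

\subsection{Description of the centers}

\begin{thm}\label{thm:hc}
For $\g=\q_N$, the Harish-Chandra homomorphism is an isomorphism
\[
\chi:\Z^G\to\Ga_N.
\]
The algebra $\Z^G$ is generated by $\xi(e_1),\dots,\xi(e_N)$ and the $\Sb_{(r)}$
with odd $r<Np$.
\end{thm}

\begin{proof}
Let $\Z'$ be the subalgebra generated by the listed elements. Their images under
$\chi$ lie in $\Ga_N$ and have the top degree components $e_k^p$ and $q_r$. These
components generate $\Ga_N^\circ$ by Proposition~\ref{prop:sym}. So
$\chi(\Z')=\Ga_N$ by Corollary~\ref{cor:gen}.

For a nonzero $z\in\Z^G$, the top degree component of $\chi(z)$ lies in
$\Ga_N^\circ$ by Lemma~\ref{lem:top}. Hence there is $z'\in\Z'$ such that
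$\chi(z-z')$ has smaller degree than $\chi(z)$. Since $\chi$ is injective and
preserves degrees, induction on the degree gives $\Z^G=\Z'$.
\end{proof}

For each restricted $p$-strict partition $\la$ with at most $N$ parts, choose
$z_\la\in\Z^G$ such that $\sigma(z_\la)$ has leading exponent $\la$. This is
possible by Proposition~\ref{prop:sym} and the proof above. If $\la$ is strict,
one can take $z_\la=\Sb_\la$. For $N\leqslant2$ all the labels are strict, whereas
labels such as $(p,p,1)$ occur for $N\geqslant3$.

\begin{thm}\label{thm:q}
For $\g=\q_N$, the $p^N$ elements $z_\la$ form a basis of $\Z$ over $\Z_p$, and
multiplication gives an isomorphism
\[
\Z_p\otimes_{\Z_p^G}\Z^G\cong\Z.
\]
The algebra $\Z$ is generated by $\Z_p$ and the $\Sb_{(r)}$ with odd $r<Np$.
Moreover, $\gr\Z=\Sr(\g)^\g\cong J$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:res} and Proposition~\ref{prop:bound}, we have injective
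homomorphisms of graded algebras
\[
\gr\Z\longrightarrow\Sr(\g)^\g\longrightarrow J.
\]
The image of the composition contains $\Oc^p=\gr\Z_p$ and the elements
$f_\la=\sigma(z_\la)$, which form a basis of $J$ over $\Oc^p$. So both maps are
isomorphisms, and the symbols of the $z_\la$ form a basis of $\gr\Z$ over
$\gr\Z_p$. Hence the $z_\la$ form a basis of $\Z$ over $\Z_p$.

In the same way, Lemma~\ref{lem:top} and Corollary~\ref{cor:free} show that the
$z_\la$ form a basis of $\Z^G$ over $\Z_p^G$. This yields the tensor product
decomposition. The claim about generators follows from it and
Theorem~\ref{thm:hc}.
\end{proof}

\begin{thm}\label{thm:p}
For $\g=\pe_N$ we have $\Z=\Z_p$ and $\Sr(\g)^\g=\Oc^p$.
\end{thm}

\begin{proof}
Let $\Phi\in\Sr(\g)^\g$. By Proposition~\ref{prop:bound}, the element $\Phi_0$
lies in $\Oc^p$, and so it is itself $\g$-invariant. Lemma~\ref{lem:res} then
gives $\Phi=\Phi_0$. Thus $\gr\Z\subset\Oc^p=\gr\Z_p$, which implies $\Z=\Z_p$.
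\end{proof}

\subsection{Blocks of reduced enveloping superalgebras}

We regard a $p$-character $\eta\in\g_0^*$ as an $N\times N$ matrix. Let $\m_\eta$
be the kernel of the homomorphism $\Z_p\to\kk$ taking $\xi(f)$ to $f(\eta)^p$.
The {\em reduced enveloping superalgebra} is $\U_\eta=\U/\m_\eta\U$, and $\U_0$ is
the restricted enveloping superalgebra. The {\em blocks} of $\U_\eta$ are its
indecomposable direct factors as a superalgebra. They correspond to the primitive
even central idempotents.

The next lemma is a version of M\"uller's theorem \cite{mu}, in the form used in
\cite{bg}. We include a proof for superalgebras.

\begin{lemma}\label{lem:mu}
The blocks of $\U_\eta$ are in bijection with the maximal ideals of $\Z$
containing $\m_\eta$. Two simple $\U_\eta$-modules belong to the same block if
and only if they have the same annihilator in $\Z$.
\end{lemma}

\begin{proof}
Let $A$ be the completion of $\Z_p$ at $\m=\m_\eta$, and put
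$\widehat\U=A\otimes_{\Z_p}\U$. This is a finite $A$-module with
$\widehat\U/\m\widehat\U=\U_\eta$. The center $\Z$ is the kernel of the
$\Z_p$-linear map taking an even element to its commutators with a basis of $\g$.
Since $A$ is flat over $\Z_p$, the even center of $\widehat\U$ is
$\widehat\Z=A\otimes_{\Z_p}\Z$.

An even central idempotent of $\U_\eta$ lifts to an even idempotent
$\epsilon\in\widehat\U$, because $A$ is complete. The $A$-modules
$\epsilon\widehat\U(1-\epsilon)$ and $(1-\epsilon)\widehat\U\epsilon$ are direct
summands of $\widehat\U$ which vanish modulo $\m$. They are zero by Nakayama's
lemma, so $\epsilon$ is central. A central lift is unique, since $\m\widehat\U$
lies in the Jacobson radical.

Thus the blocks of $\U_\eta$ correspond to the primitive idempotents of
$\widehat\Z$. This ring is finite over $A$, so it is a product of local rings
indexed by the maximal ideals of $\Z/\m\Z$. Both claims follow.
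\end{proof}

Let $a_1,\dots,a_N$ be the eigenvalues of $\eta$. Denote by $Y_\eta$ the set of
all $y\in\kk^N$ such that
\[
\{y_1^p-y_1,\dots,y_N^p-y_N\}=\{a_1^p,\dots,a_N^p\}
\]
as multisets. The {\em core} of $y$ is the multiset obtained from
$\{y_1,\dots,y_N\}$ by deleting all zeros, and then deleting pairs $\{c,-c\}$ for
as long as possible.

\begin{thm}\label{thm:blocks}
Let $\eta$ be any $p$-character. For $\g=\pe_N$, the superalgebra $\U_\eta$ has a
single block. For $\g=\q_N$, the blocks of $\U_\eta$ are in bijection with the
cores of elements of $Y_\eta$. If a simple $\U_\eta$-module contains a nonzero
vector $v$ with $\n^+v=0$ and $E_{ii}v=y_iv$ for all $i$, then it belongs to the
block labelled by the core of $y$.
\end{thm}

\begin{proof}
The first claim follows from Theorem~\ref{thm:p} and Lemma~\ref{lem:mu}.

Let $\g=\q_N$. By Theorems~\ref{thm:hc} and~\ref{thm:q} and by \eqref{hcp}, the
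maximal ideals of $\Z$ containing $\m_\eta$ correspond to the homomorphisms
$\Ga_N\to\kk$ such that
\[
e_k(y_1^p-y_1,\dots,y_N^p-y_N)\mapsto e_k(a_1,\dots,a_N)^p,\qquad k=1,\dots,N.
\]
The algebra $\kk[y]$ is integral over $\Ga_N$. So every homomorphism
$\Ga_N\to\kk$ is the evaluation at a point $y\in\kk^N$, and the displayed
condition means that $y\in Y_\eta$.

By Corollary~\ref{cor:gen}, two points of $Y_\eta$ define the same homomorphism
if and only if they give the same rational function
\[
Q(t)=\prod_{i=1}^N\frac{1+y_it}{1-y_it}.
\]
Zeros and pairs $\{c,-c\}$ contribute trivially to this product. The poles of
$Q(t)$, counted with multiplicity, are the inverses of the elements of the core.
Hence the function and the core determine each other, and Lemma~\ref{lem:mu}
gives the bijection.

Finally, $z-\chi(z)\in\U\n^+$ for $z\in\Z^G$. So $z$ acts on $v$, and hence on the
whole simple module, as multiplication by the value of $\chi(z)$ at $y$.
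\end{proof}

\begin{cor}
If $\eta$ is nilpotent, in particular if $\eta=0$, then the number of blocks of
$\U_\eta(\q_N)$ is given by \eqref{del}.
\end{cor}

\begin{proof}
Here $Y_\eta=\mathbb F_p^N$. For $c=1,\dots,(p-1)/2$, let $m_c$ be the
multiplicity of $c$ in $y$ minus the multiplicity of $-c$. The cores correspond
bijectively to the integer vectors $(m_c)$ with $\sum_c|m_c|\leqslant N$. The
number of such vectors with exactly $k$ nonzero entries is the $k$-th term of
\eqref{del}.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:q}, the center of $\U(\q_N)$ is a Cohen--Macaulay domain of
dimension $N^2$. Indeed, it is finite and free over the polynomial algebra
$\Z_p$, and $\gr\Z$ embeds into $\Oc$.

Unlike the center of $\U(\gl_N)$, it is not normal for $N\geqslant2$. To see
this, note that $\Ga_N$ and $\La_N$ both have rank $p^N$ over the algebra of
symmetric polynomials in the $y_i^p-y_i$. So $\La_N$ is an integral extension of
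$\Ga_N$ with the same field of fractions. The extension is proper, because $e_2$
does not satisfy \eqref{per}. Hence $\Z^G\cong\Ga_N$ is not normal, and neither
is $\Z$, since the invariants of a normal domain form a normal domain.
\end{remark}

\end{document}
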